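\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\rb}{\bar\rho}
\newcommand{\Ob}{\overline\Omega}

\title{\bf Unique continuation for the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unique continuation for the nonlinear barotropic Navier--Stokes
equations in a bounded domain with the no-slip condition. We prove that a
globally bounded strong solution, of any size and in any dimension, is
determined by its mass and its velocity on an arbitrarily small open subset of
space-time, and also by the stress on an arbitrarily small part of the lateral
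boundary. In one dimension this holds for all strong solutions. We further show
that the corresponding local statement is false.
\end{abstract}

\section{Introduction and main results}

The motion of a gas in a container can usually be measured only in a small
region, or on a small piece of the wall, and only for a limited time. It is
therefore a basic question whether two different flows can produce the same
measurement. Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded domain with
smooth boundary and outward unit normal $n$. The density $\rho$ and the velocity
$u$ of a viscous barotropic fluid in $\Omega$ obey
\begin{equation}
\label{equ-NS}
\left\{
\begin{alignedat}{2}
&\partial_t\rho+\dv(\rho u)=0 &\quad&\mbox{in $\Omega\times(0,T)$,}\\
&\rho(\partial_tu+u\cdot\nabla u)=\dv\mathbb T
&\quad&\mbox{in $\Omega\times(0,T)$,}\\
&u=0&\quad&\mbox{on $\partial\Omega\times(0,T)$,}
\end{alignedat}
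\right.
\end{equation}
with the stress tensor
$$
\mathbb T=S(\nabla u)-P(\rho)I,\qquad S(H)=\mu(H+H^{\top})+\lambda(\tr H)I.
$$
The viscosities are constants with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The
pressure $P$ is real analytic on $(0,\infty)$ and $P'>0$, the standard example
being $P(\rho)=a\rho^\gamma$.

An equation has the unique continuation property (UCP) if two solutions which
agree on an open set agree everywhere. This is classical for parabolic equations
(see, e.g., Saut and Scheurer \cite{SS87}). For incompressible viscous fluids,
Masuda \cite{M67} deduced the UCP from the analyticity of solutions, Fabre and
Lebeau \cite{FL96} treated linearized systems by Carleman estimates, and
Imanuvilov, Lorenzi and Yamamoto \cite{ILY22} proved conditional stability for
the lateral Cauchy problem. The compressible case is of a different nature. The
density is transported and not smoothed (see, e.g., Hoff \cite{H02}), so that
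solutions need not be analytic in $x$. Moreover, every hypersurface made of
particle paths is characteristic.

For \eqref{equ-NS}, Hoff and Tsyganov \cite{HT08} proved analyticity in time
along particle paths and deduced backward uniqueness, for which the solutions
must agree in the whole space at one time. As for continuation in $x$, the
results known to us concern linearizations at a constant state. For the state
at rest in one dimension, the UCP, or equivalently the approximate
controllability, was obtained through Fourier series by Rosier and Rouchon
\cite{RR07}, Chowdhury, Ramaswamy and Raymond \cite{CRR12}, and Koike, Sueur and
Vergara-Hermosilla \cite{KSV}. The last paper points out that this method
becomes difficult to apply around a non-constant flow. For states with non-zero
velocity we refer to Chowdhury \cite{C15}, Ervedoza, Glass and Guerrero
\cite{EGG16} and, for a fluid-structure model, Mitra \cite{M21}. There the flow
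has to carry every particle through the observed region. At rest, the
observability inequality from a proper subdomain fails (\cite{CRR12} and Maity
\cite{M15}), so that it cannot be used to absorb nonlinear terms. To the best of
our knowledge, the UCP for \eqref{equ-NS} itself has been open, even for small
solutions in one dimension.

In this paper we prove it for all solutions which stay bounded. We fix
$q\in[2,\infty)$ with $q>d$ and set
$$
E(a,b)=H^1(a,b;L^q(\Omega)^d)\cap
L^2(a,b;W^{2,q}(\Omega)^d\cap W^{1,q}_0(\Omega)^d).
$$
A solution of \eqref{equ-NS} is called \emph{strong} if
$\rho\in C((0,T);W^{1,q}(\Omega))$, $\rho>0$ on $\Ob\times(0,T)$, and
$u\in E(a,b)$ whenever $0<a<b<T$. Its mass $\int_\Omega\rho\,dx$ is independent
of $t$. A strong solution is called \emph{bounded} if $T=\infty$ and
\begin{equation}
\label{con-bdd}
\sup_{t\ge1}\left(\|\rho(\cdot,t)\|_{W^{1,q}}+\|1/\rho(\cdot,t)\|_{L^\infty}
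+\|u\|_{E(t,t+1)}\right)<\infty .
\end{equation}

\begin{theorem}
\label{thm-main}
Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be bounded strong solutions of
\eqref{equ-NS}, with stress tensors $\mathbb T_1$ and $\mathbb T_2$. Then
$$
(\rho_1,u_1)=(\rho_2,u_2)\quad\mbox{in $\Omega\times(0,\infty)$}
$$
under either of the following conditions.
\begin{itemize}
\item[$(a)$] $u_1=u_2$ in a non-empty open set
$O\subset\Omega\times(0,\infty)$, and either the masses are equal or
$\rho_1=\rho_2$ at one point of $O$.
\item[$(b)$] $\mathbb T_1n=\mathbb T_2n$ on $\Gamma\times(t_1,t_2)$, where
$\Gamma\subset\partial\Omega$ is non-empty and relatively open, and
$0<t_1<t_2$.
\end{itemize}
Furthermore, if $u_1$ vanishes on a subset of $\Omega\times(0,\infty)$ of
positive measure, then $u_1\equiv0$ and $\rho_1$ is constant.
\end{theorem}

The initial values are unknown, the supremum in \eqref{con-bdd} may be
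arbitrarily large, and there is no geometric condition on $O$ or $\Gamma$.
Solutions starting near a state at rest are bounded (see, e.g., Valli
\cite{V83}, or the construction in Lemma \ref{lem-sector} below). In one
dimension the assumption \eqref{con-bdd} can be dropped.

\begin{coro}
\label{coro-1d}
If $d=1$, then the assertions of Theorem \ref{thm-main} hold in
$\Omega\times(0,T)$ for all strong solutions and every $T>0$.
\end{coro}

For the heat equation the UCP requires no boundary condition. Our second theorem
shows that Theorem \ref{thm-main} has no such local version.

\begin{theorem}
\label{thm-local}
In a neighborhood of the origin of $\mathbb R^d\times\mathbb R$, the first two
equations of \eqref{equ-NS} have a $C^\infty$ solution with $\rho>0$ such that
$(\rho,u)=(1,0)$ for $x_1\le0$, while $u$ vanishes identically in no
neighborhood of the origin.
\end{theorem}

The proof of Theorem \ref{thm-main} takes place at $t=\infty$. Analyticity along
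particle paths extends the observation to all times. We label each particle by
its final position, and show that the observation removes all singularities of
the Laplace transform of the difference of the two displacements. This
difference then decays doubly exponentially, and so it vanishes by the
Phragm\'en--Lindel\"of principle.

Several ingredients are known in other settings. We derive the analyticity found
in \cite{HT08}, in the form needed here, by the parameter trick of Angenent
\cite{A90}. Time analyticity was used for the UCP of semilinear waves by Joly
and Laurent \cite{JL13} and Laurent and Loyola \cite{LL24}. Improving decay rates
by continuing a Laplace transform goes back to Agmon and Nirenberg \cite{AN63}.
Li and Yamamoto \cite{LY19} combined the Laplace transform with the
Phragm\'en--Lindel\"of principle to prove the UCP with unknown initial value for
a time-fractional diffusion equation.

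\section{Proof of Theorem \ref{thm-main}}

We begin with the Lagrangian description of a single solution. We then prove a
weighted estimate for the linearized equation, and apply it to the difference of
two solutions.

We write $(\nabla u)_{ij}=\partial_ju_i$ and $\cof F=(\det F)F^{-\top}$, take
the divergence of a matrix row by row, and set
$$
L=-\dv S(\nabla\,\cdot\,)=-\mu\Delta-(\nu-\mu)\nabla\dv .
$$
Function spaces are complexified when necessary. Since $q>d$, the space
$W^{1,q}=W^{1,q}(\Omega)$ is compactly embedded in $C(\Ob)$, and
\begin{equation}
\label{esti-prod}
\|fg\|_{W^{1,q}}\le C\left(\|f\|_{L^\infty}\|g\|_{W^{1,q}}
+\|f\|_{W^{1,q}}\|g\|_{L^\infty}\right).
\end{equation}
Thus the bounded continuous functions of $t$ with values in $W^{1,q}$ form a
Banach algebra, in which composition with an analytic function is a holomorphic
operation. We will use the maximal regularity of the strongly elliptic operator
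$L$ (Denk, Hieber and Pr\"uss \cite{DHP03}):
\begin{itemize}
\item[(MR)] If $a\in C(\Ob)$ is positive, then $a\partial_t+L$ is an isomorphism
from $E_0(0,\tau):=\{w\in E(0,\tau);\,w(0)=0\}$ onto $L^2(0,\tau;L^q)$, and its
inverse is bounded uniformly in $\tau\in(0,1]$.
\end{itemize}

Let $(\rho,u)$ be a strong solution on $(0,\infty)$ and let $t_0>0$. The flow
$X(y,t;t_0)$ is defined by $\partial_tX=u(X,t)$ and $X(y,t_0;t_0)=y$. For each
$t>0$ it is a $C^1$-diffeomorphism of $\Ob$ which fixes every boundary point,
and it belongs to $W^{2,q}$ by Gronwall's inequality. We put
$$
\rho_0=\rho(\cdot,t_0),\quad
v(y,t)=\partial_tX(y,t_0+t;t_0),\quad F(y,t)=\nabla X(y,t_0+t;t_0).
$$
Then $v\in E(0,\ell)$ for every $\ell>0$, the density along the flow is
$\rho_0/\det F$, and the Piola identity gives
\begin{equation}
\label{equ-Lag}
\rho_0\partial_tv=\dv\mathcal S(F,\nabla v),\quad
F=I+\int_0^t\nabla v\,dt',\quad v(0)=u(\cdot,t_0),
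\end{equation}
where $\mathcal S(F,H)=\{S(HF^{-1})-P(\rho_0/\det F)I\}\cof F$.

Problem \eqref{equ-Lag} has no other solution $\widetilde v\in E(0,\ell)$ whose
matrix $\widetilde F$ has positive determinant. Indeed, for $w=v-\widetilde v$
we have
$$
|\mathcal S(F,\nabla v)-\mathcal S(\widetilde F,\nabla\widetilde v)
-S(\nabla wF^{-1})\cof F|\le C(1+|\nabla\widetilde v|)\int_0^t|\nabla w|\,dt'.
$$
Returning to the variable $x$, we see that
$\int_\Omega(S(\nabla wF^{-1})\cof F):\nabla w\,dy\ge C^{-1}\|\nabla w\|_{L^2}^2$.
Multiplying the difference of the equations by $w$, we therefore find that
$e(t)=\int_0^t\|\nabla w\|_{L^2}^2dt'$ satisfies
$e(t)\le C\int_0^t(1+\|\nabla\widetilde v\|_{L^\infty}^2)e\,dt'$. Hence $w=0$.

\begin{lem}
\label{lem-ana}
The map $t\mapsto X(\cdot,t;t_0)\in C^1(\Ob)$ is real analytic on $(0,\infty)$.
\end{lem}
\begin{proof}
We fix $t_*>0$ and prove the analyticity at $t_*$. A change of $t_0$ only
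composes $X$ with a fixed diffeomorphism, so we may take $t_0=t_*-\tau$ with
small $\tau>0$. The map
$$
\mathcal G(z,w)=\rho_0\partial_tw
-z\dv\mathcal S\Big(I+z\int_0^t\nabla w\,dt',\nabla w\Big)\in L^2(0,\tau;L^q)
$$
is holomorphic near $(1,v)$ in $\mathbb C\times(v+E_0(0,\tau))$. Its derivative
in the second variable at $(1,v)$ is
$$
w\mapsto\rho_0\partial_tw-\dv\left(S(\nabla wF^{-1})\cof F\right)
-\dv\Big(\partial_F\mathcal S(F,\nabla v)\int_0^t\nabla w\,dt'\Big).
$$
As $\tau\to0$, we have $\rho_0\to\rho(\cdot,t_*)$ uniformly and
$\|F-I\|_{L^\infty(0,\tau;W^{1,q})}\to0$. Moreover
$\partial_F\mathcal S(F,\nabla v)$ stays bounded in $L^2(0,\tau;W^{1,q})$, and
$\|\int_0^t\nabla w\,dt'\|_{W^{1,q}}\le C\tau^{1/2}\|w\|_{E(0,\tau)}$. Thus the
derivative differs from $\rho(\cdot,t_*)\partial_t+L$ by an operator of norm
$o(1)$. By (MR) it is an isomorphism for small $\tau$, which we now fix.

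For real $z$ near $1$, the function $v_z(t)=v(zt)$ solves $\mathcal G(z,v_z)=0$,
and $v_z\to v$ in $E(0,\tau)$ as $z\to1$. By the implicit function theorem,
$v_z$ is analytic in $z$. Hence so is
$X(\cdot,t_0+z\tau;t_0)=\mathrm{id}+z\int_0^\tau v_z\,dt$, with values in
$W^{2,q}\subset C^1(\Ob)$.
\end{proof}

Next we turn to large times. Let $\rb$ be the mean value of $\rho$, and set
$$
c=\rb P'(\rb)>0,\qquad
\Pi(a)=P(\rb)-P\Big(\frac{\rb}{1+a}\Big)=ca+O(a^2).
$$
Let $Z$ be the space of functions in $W^{1,q}$ with mean zero, and let $B$ be
the Banach space of initial values of functions in $E(0,1)$. We introduce
$m=\rho_0/\rb$ and $r=\det F-m$. Both $\det F$ and $m$ have mean one, so
$r(\cdot,t)\in Z$. Since $\dv\cof F=0$, it follows from \eqref{equ-Lag} that
$(r,w)=(r,v)$ solves the following system with $z=1$ and $u_0=u(\cdot,t_0)$:
\begin{equation}
\label{equ-z}
\left\{
\begin{aligned}
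&\partial_tr=z\cof F:\nabla w,\qquad F=I+z\int_0^t\nabla w\,dt',\\
&\rb m\,\partial_tw=z\dv\left(\{S(\nabla wF^{-1})+\Pi(r/m)I\}\cof F\right),\\
&r(0)=1-m,\qquad w(0)=u_0 .
\end{aligned}
\right.
\end{equation}
For $\delta>0$ we define
\begin{align*}
\mathcal X&=\{(r,w);\ e^{\delta t}r\in H^1(0,\infty;Z),\
e^{\delta t}w\in E(0,\infty)\},\\
\mathcal Y&=\{g;\ e^{\delta t}g\in L^2(0,\infty;Z\times L^q)\}.
\end{align*}
The following linear result is known (cf.\ Enomoto and Shibata \cite{ES13}). We
recall its proof for these spaces.

\begin{lem}
\label{lem-lin}
For sufficiently small $\delta>0$, the map
$$
(r,w)\mapsto\left(\partial_tr-\dv w,\ \rb\partial_tw+Lw-c\nabla r,\ r(0),\ w(0)
\right)
$$
is an isomorphism from $\mathcal X$ onto $\mathcal Y\times Z\times B$.
\end{lem}
\begin{proof}
Consider $\mathcal A(r,w)=(-\dv w,\rb^{-1}(Lw-c\nabla r))$ in $Z\times L^q$ with
domain $Z\times(W^{2,q}\cap W_0^{1,q})$. The term $\nabla r$ is a bounded
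perturbation, and without it the system is triangular. By (MR), $\mathcal A$ has
maximal $L^2$-regularity on finite intervals, and so $-\mathcal A$ generates an
analytic semigroup. For $\re s\ge0$ and $s\ne0$, the equation
$(s+\mathcal A)(r,w)=(g_1,g_2)$ is equivalent to
$$
r=\frac{g_1+\dv w}s,\qquad
\rb sw+Lw-\frac cs\nabla\dv w=\rb g_2+\frac cs\nabla g_1 .
$$
This Dirichlet problem is coercive and strongly elliptic, hence uniquely
solvable in $W^{2,q}$ (Agmon, Douglis and Nirenberg \cite{ADN64}). For $s=0$ we
obtain the Stokes problem with prescribed divergence in $Z$, which has a unique
solution $(r,w)\in Z\times W^{2,q}$ (Amrouche and Girault \cite{AG94}). Therefore
the semigroup decays exponentially. For small $\delta$ it follows that
$\mathcal A-\delta$ has maximal regularity on $(0,\infty)$ (see Pr\"uss and
Simonett \cite[Section 3.5]{PS16}), which is the assertion.
\end{proof}

From now on such a number $\delta$ is fixed.

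\begin{lem}
\label{lem-conv}
Every bounded strong solution satisfies
$$
\|\rho(\cdot,t)-\rb\|_{W^{1,q}}+\|u(\cdot,t)\|_B\to0\quad\mbox{as $t\to\infty$.}
$$
\end{lem}
\begin{proof}
With $Q(\rho)=\rho\int_1^\rho P(a)a^{-2}da$ we have the energy identity
\begin{equation}
\label{equ-energy}
\frac d{dt}\int_\Omega\Big(\frac12\rho|u|^2+Q(\rho)\Big)dx
+\int_\Omega Lu\cdot u\,dx=0,
\end{equation}
so that $\int_1^\infty\|\nabla u\|_{L^2}^2dt<\infty$. We fix $\ell>1$ and let
$t_0\to\infty$. By \eqref{con-bdd} and Ehrling's inequality,
$u(\cdot,t_0+\cdot)\to0$ in $L^2(0,\ell;C^1(\Ob))$. The functions
$\rho(\cdot,t_0+\cdot)$ are bounded in
$L^\infty(0,\ell;W^{1,q})\cap H^1(0,\ell;L^q)$, hence precompact in
$C(\Ob\times[0,\ell])$. Passing to the limit in the momentum equation in the
sense of distributions, we see that every limit $\rho_*$ satisfies
$\nabla P(\rho_*)=0$. Thus $\rho_*=\rb$.

Consequently $F-I$, $m-1$ and $r$ tend to zero uniformly on $\Ob\times[0,\ell]$,
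and $v\to0$ in $L^2(0,\ell;C^1(\Ob))$. By \eqref{con-bdd} and Gronwall's
inequality, $F$, $m$ and $r$ are bounded in $L^\infty(0,\ell;W^{1,q})$ and $v$
is bounded in $E(0,\ell)$. We rewrite \eqref{equ-z} as
$\partial_tr-\dv v=g_1$ and $\rb\partial_tv+Lv-c\nabla r=g_2$, where
\begin{align*}
g_1&=(\cof F-I):\nabla v,\\
g_2&=\rb(1-m)\partial_tv+\dv\left(S(\nabla vF^{-1})\cof F-S(\nabla v)\right)\\
&\quad+\dv\left(\Pi(r/m)\cof F-crI\right).
\end{align*}
The function $g_1$ and the two expressions under the divergence are sums of
products of $\nabla v$ or $r$ with a factor which is bounded in
$L^\infty(0,\ell;W^{1,q})$ and tends to zero uniformly. By \eqref{esti-prod},
$(g_1,g_2)\to0$ in $L^2(0,\ell;Z\times L^q)$. Extending $(g_1,g_2)$ by zero and
applying Lemma \ref{lem-lin}, we obtain
$$
\|r(\cdot,\ell)\|_{W^{1,q}}+\|v\|_{E(\ell-1,\ell)}\le Ce^{-\delta\ell}+o(1),
$$
where $C$ is independent of $\ell$.

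Along the flow we have $\rho-\rb=-\rb r/\det F$. When we return to the variable
$x$, the additional terms produced by the chain rule are bounded by multiples of
$|\nabla F|(|r|+|\nabla v|)$ and $|v||\nabla v|$, and they are $o(1)$ in the
respective norms. Hence
$$
\limsup_{t\to\infty}\left(\|\rho(\cdot,t)-\rb\|_{W^{1,q}}+\|u\|_{E(t-1,t)}\right)
\le Ce^{-\delta\ell}.
$$
Letting $\ell\to\infty$ finishes the proof.
\end{proof}

We can now label the particles by their final positions.

\begin{lem}
\label{lem-sector}
For a bounded strong solution, the limit
$\Phi=\lim_{t\to\infty}X(\cdot,t;t_0)$ exists and is a $C^1$-diffeomorphism of
$\Ob$. The functions
$$
Y(y,t)=X(\Phi^{-1}(y),t;t_0),\qquad \xi(y,t)=Y(y,t)-y
$$
do not depend on $t_0$, the function $\xi$ vanishes on $\partial\Omega$, and
\begin{equation}
\label{equ-mass}
\rho(Y(y,t),t)\det\nabla Y(y,t)=\rb .
\end{equation}
Moreover, there are $T_0,\theta>0$ such that $\xi(\cdot,T_0+t)$ extends to a
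bounded holomorphic function in the sector $|\arg t|<\theta$ with values in
$C^1(\Ob)$, and
\begin{equation}
\label{esti-xi}
\|\partial_t^k\xi(\cdot,t)\|_{C^1(\Ob)}\le Ce^{-\delta t},
\quad t\ge T_0,\ k=0,1,2 .
\end{equation}
\end{lem}
\begin{proof}
By the group property of the flow it suffices to treat one large $t_0$. We
regard \eqref{equ-z} as an equation for $(r,w)\in\mathcal X$ with parameters
$(z,m,u_0)\in\mathbb C\times(1+Z)\times B$. Both $F-I$ and $r$ are bounded in
$L^\infty(0,\infty;W^{1,q})$ by $C\|(r,w)\|_{\mathcal X}$. Each term on the
right-hand sides contains a factor $\nabla w$ or $r$, and
$\cof F:\nabla w=\dv((\cof F)^\top w)$ has mean zero. Therefore \eqref{equ-z} is
given by a holomorphic map into $\mathcal Y\times Z\times B$, defined near the
solution $(z,m,u_0,r,w)=(1,1,0,0,0)$. Its derivative in $(r,w)$ at this point is
the isomorphism of Lemma \ref{lem-lin}.

By Lemma \ref{lem-conv} and the implicit function theorem, for large $t_0$ the
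system has a small solution $(r_z,w_z)\in\mathcal X$ which is bounded and
holomorphic in a disc $|z-1|<\varepsilon<1$. For real $z$ this solution is real,
by the uniqueness in the implicit function theorem. The first equation gives
$r_z=\det F-m$, so that $w_z(t/z)$ solves \eqref{equ-Lag}. Hence $w_z(t)=v(zt)$
for real $z$.

In particular $\Phi=\mathrm{id}+\int_0^\infty v\,dt$ exists. It is close to the
identity in $C^1(\Ob)$ and equals the identity on $\partial\Omega$, so it is a
diffeomorphism of $\Ob$. Since $r\to0$, we have $\det\nabla\Phi=m$, which gives
\eqref{equ-mass}.

Let $\eta(t)=X(\cdot,t_0+t;t_0)-\Phi$. For real $z$ and $t>0$ we have
$$
\eta(zt)=-z\int_t^\infty w_z\,dt' .
$$
The right-hand side is holomorphic in $|z-1|<\varepsilon$, and its
$W^{2,q}$-norm is at most $Ce^{-\delta t}$. Thus $\eta$ extends holomorphically,
with this bound, to the disc with center $t$ and radius $\varepsilon t$. Two such
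extensions agree where the discs overlap, because they agree on a real interval.
The discs cover the sector $|\arg t|<\arcsin\varepsilon$. As
$\xi(\cdot,t_0+t)=\eta(t)\circ\Phi^{-1}$, the remaining assertions follow from
Cauchy's inequalities, with $T_0=t_0+1$.
\end{proof}

Let $\varphi\in C^1(\Ob)^d$. We multiply the momentum equation by
$\varphi\circ Y(\cdot,t)^{-1}$, which equals $\varphi$ on $\partial\Omega$,
integrate by parts and change variables. In view of \eqref{equ-mass} this gives
\begin{equation}
\label{equ-xi}
\int_\Omega\left(\rb\,\partial_t^2\xi\cdot\varphi
+\Sigma(\nabla\xi,\nabla\partial_t\xi):\nabla\varphi\right)dy
=\int_{\partial\Omega}(\mathbb Tn+P(\rb)n)\cdot\varphi\,dS,
\end{equation}
where
\begin{equation}
\label{equ-Sigma}
\begin{aligned}
\Sigma(G,H)&=\left\{S(H(I+G)^{-1})+\Pi(\det(I+G)-1)I\right\}\cof(I+G)\\
&=S(H)+c(\tr G)I+N(G,H).
\end{aligned}
\end{equation}
Here $N$ is analytic near $(0,0)$ and vanishes there together with its first
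derivatives. The advantage of the labels $y$ is that the unknown density enters
the left-hand side of \eqref{equ-xi} only through the number $\rb$.

We next study the linear part of \eqref{equ-xi}, which is $A(\partial_t)$ with
$$
A(s)=\rb s^2+sL-c\nabla\dv .
$$
Let $D\subset\mathbb R^d$ be any bounded connected open set, and let
$\omega\subset D$ be a measurable set of positive measure. We equip
$V=H_0^1(D;\mathbb C^d)$ with the norm
$$
\|U\|_V^2=\langle LU,U\rangle
=\mu\|\nabla U\|_{L^2}^2+(\nu-\mu)\|\dv U\|_{L^2}^2,
$$
and regard $A(s)$ as an operator from $V$ to its antidual $V'$. Since
$\|\dv U\|_{L^2}\le\|\nabla U\|_{L^2}$, this norm is equivalent to the usual
one, and
\begin{equation}
\label{esti-kappa}
c\|\dv U\|_{L^2}^2\le\kappa\|U\|_V^2,\qquad\kappa:=c/\nu .
\end{equation}

\begin{lem}
\label{lem-res}
Let $U\in V$ vanish on $\omega$.
\begin{itemize}
\item[$(a)$] If $s\ne0$ and $A(s)U=0$, then $U=0$.
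\item[$(b)$] There is a constant $C>0$, independent of $U$ and $s$, such that
$$
|\im s|\,\|U\|_V\le C\|A(s)U\|_{V'},\quad s\in\mathbb C .
$$
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ With $\nu_s=\nu+c/s$, the equation and its divergence read
$$
\rb sU-\mu\Delta U-(\nu_s-\mu)\nabla\dv U=0,\qquad
(\rb s-\nu_s\Delta)\dv U=0 .
$$
If $s=-\kappa$, then $\nu_s=0$, so that $\dv U=0$ and $\mu\Delta U=\rb sU$. If
$s\ne-\kappa$, then these equations give
\begin{equation}
\label{equ-split}
U=U_1+U_2,\quad U_1:=\frac{\nu_s}{\rb s}\nabla\dv U,\quad
\Delta U_1=\frac{\rb s}{\nu_s}U_1,\quad\Delta U_2=\frac{\rb s}{\mu}U_2 .
\end{equation}
In both cases $U$ is real analytic in $D$. It vanishes on a set of positive
measure, and so $U=0$.

$(b)$ Let $\|U\|_V=1$, and set $a=\rb\|U\|_{L^2}^2$ and
$b=c\|\dv U\|_{L^2}^2\le\kappa$. Then $g:=\langle A(s)U,U\rangle=as^2+s+b$
satisfies
\begin{equation}
\label{equ-im}
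\im g=(1+2a\re s)\im s,\qquad
\im(\bar s^2g)=-(|s|^2+2b\re s)\im s .
\end{equation}
For $|s|\ge4\kappa$, the second identity yields $|\im s|\le2|g|$, as required.

Suppose that the estimate fails for $|s|\le4\kappa$. Then there are non-real
$s_j$ in this disc and unit vectors $U_j\in V$ vanishing on $\omega$ such that
$\|A(s_j)U_j\|_{V'}/|\im s_j|\to0$. After passing to a subsequence,
$s_j\to s_*$, and $U_j\to U_*$ weakly in $V$ and strongly in $L^2$. Thus
$A(s_*)U_*=0$ and $U_*=0$ on $\omega$. The first identity in \eqref{equ-im}
gives $2\rb\|U_*\|_{L^2}^2\re s_*=-1$. Hence $s_*\ne0$ and $U_*\ne0$, which
contradicts $(a)$.
\end{proof}

Solutions of $A(\partial_t)\psi=0$ in general decay at a finite exponential
rate. The next lemma shows that a function which vanishes on $\omega$ decays
almost as fast as its source, whatever the rate is.

\begin{lem}
\label{lem-weight}
For every $h>0$ there is $C>0$ with the following property. Let
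$\psi\in H^2(\mathbb R;V)$ vanish for $t\le0$ and on $\omega\times\mathbb R$,
and let $f=A(\partial_t)\psi$. Then, for all $\beta\ge0$,
$$
\|e^{\beta t}\psi\|_{L^2(\mathbb R;V)}
+\|e^{\beta t}\partial_t\psi\|_{L^2(\mathbb R;V)}
\le C(1+\beta)\|e^{(\beta+2h)t}f\|_{L^2(\mathbb R;V')} .
$$
In particular, the left-hand side is finite whenever the right-hand side is.
\end{lem}
\begin{proof}
Assume that $K:=\|e^{(\beta+2h)t}f\|_{L^2(\mathbb R;V')}$ is finite. The Laplace
transform $\widehat f(s)=\int_0^\infty e^{-st}f(t)\,dt$ is holomorphic in
$\mathbb H=\{\re s>-\beta-2h\}$, and $A(s)\widehat\psi(s)=\widehat f(s)$ for
$\re s>0$. We will continue $\widehat\psi$ to the whole of $\mathbb H$.

First let $s\notin(-\infty,0]$. By \eqref{esti-kappa}, on the unit sphere of $V$
the quadratic form of $L-(c/s)\nabla\dv$ takes its values in the segment
$\{1+b/s;\,0\le b\le\kappa\}$, which does not contain zero. By the Lax--Milgram
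theorem, $A(s)$ is a compact perturbation of an isomorphism, and it is
invertible for $s>0$. The analytic Fredholm theorem shows that
$U(s)=A(s)^{-1}\widehat f(s)$ is meromorphic in the connected set
$\mathbb H\setminus(-\infty,0]$. It extends $\widehat\psi$, and so it vanishes
on $\omega$. At a pole $s_0$, the leading Laurent coefficient would belong to
the kernel of $A(s_0)$ and vanish on $\omega$. By Lemma \ref{lem-res} there are
no poles, and
\begin{equation}
\label{esti-U}
\|U(s)\|_V\le\frac{C\|\widehat f(s)\|_{V'}}{|\im s|},
\quad s\in\mathbb H\setminus\mathbb R .
\end{equation}

Next let $\Lambda\subset\mathbb H\cap(-\infty,0)$ be an open interval which does
not contain $-\kappa$. By \eqref{esti-U}, the boundary values $U(\sigma\pm i0)$
exist as $V$-valued distributions of $\sigma\in\Lambda$, and $U$ extends
holomorphically across $\Lambda$ if they agree (H\"ormander
\cite[Theorems 3.1.11 and 3.1.12]{H90}; the proofs apply to functions with
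values in a Hilbert space). Let $J$ be their difference. Since $\widehat f$ has
no jump, we have $A(\sigma)J=0$ in $\mathcal D'(D\times\Lambda)$. The
coefficients in \eqref{equ-split} are smooth on $\Lambda$, so the same
computation gives
$$
J=J_1+J_2,\qquad\Delta_yJ_k=a_k(\sigma)J_k,\qquad a_k\in C^\infty(\Lambda),
\quad k=1,2 .
$$
For $\phi\in C_0^\infty(\Lambda)$ and $\tau\in\mathbb R$, we pair $J_k$ in the
variable $\sigma$ with $\phi(\sigma)\cos(\tau\sqrt{a_k(\sigma)})$. The result is
a smooth function of $\tau$ with values in $\mathcal D'(D)$, and it is
annihilated by $\Delta_y+\partial_\tau^2$. Hence it is real analytic in
$D\times\mathbb R$. Taking $\tau=0$, we see that $\langle J,\phi\rangle\in V$ is
real analytic in $D$. It vanishes on $\omega$, and therefore $J=0$.

Thus $U$ is holomorphic in $\mathbb H\setminus\{0,-\kappa\}$. To proceed we use
a classical consequence of the maximum principle. Let $\sigma$ be real, let $U$
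be holomorphic near the disc $|s-\sigma|\le R$, and suppose that
$|\im s|\,\|U(s)\|_V\le M$ on its boundary. On this circle
$|(s-\sigma)^2-R^2|=2R|\im s|$. Applying the maximum principle to
$((s-\sigma)^2-R^2)U(s)$, we obtain
\begin{equation}
\label{esti-disc}
\|U(s)\|_V\le3M/R,\quad|s-\sigma|\le R/2 .
\end{equation}
Now let $s_0\in\{0,-\kappa\}\cap\mathbb H$. Near $s_0$ we have
$\|U(s)\|_V=O(|s-s_0|^{-1})$. If $|\im s|\ge|\re s-s_0|/4$, this follows from
\eqref{esti-U}. Otherwise it follows from \eqref{esti-disc} with $\sigma=\re s$
and $R=|\sigma-s_0|/2$. Hence $s_0$ is at most a simple pole. The residue at
$-\kappa$ belongs to the kernel of $A(-\kappa)$ and vanishes on $\omega$, so it
is zero by Lemma \ref{lem-res}. The residue at $0$ is zero because
$\psi\in L^2(\mathbb R;V)$ implies $\|\widehat\psi(s)\|_V=O(s^{-1/2})$ as
$s\downarrow0$. We conclude that $U$ is holomorphic in $\mathbb H$.

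Finally let $s=\sigma+i\tau$ with $-\beta\le\sigma\le0$. For $|\tau|\ge h/2$,
estimate \eqref{esti-U} gives
$$
(1+|s|)\|U(s)\|_V\le C(1+\beta)\|\widehat f(s)\|_{V'} .
$$
We have $\|\widehat f\|_{V'}\le(2h)^{-1/2}K$ in the half-plane
$\re s\ge-\beta-h$. For $|\tau|\le h/2$, estimates \eqref{esti-U} and
\eqref{esti-disc} with $R=h$ therefore give $\|U(s)\|_V\le CK$. By Plancherel's
theorem for $f$,
$$
\int_{\mathbb R}(1+|s|)^2\|U(\sigma+i\tau)\|_V^2\,d\tau\le C(1+\beta)^2K^2,
\quad-\beta\le\sigma\le0,
$$
with $C$ independent of $\beta$ and $\psi$. For $\re s>0$, the functions $U(s)$
and $sU(s)$ are the Laplace transforms of $\psi$ and $\partial_t\psi$, which lie
in $L^2(0,\infty;V)$. Thus both belong to the Hardy space of the half-plane
$\re s>-\beta$, and the Paley--Wiener theorem yields the assertion.
\end{proof}

The last tool is a standard consequence of the Phragm\'en--Lindel\"of principle,
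for which we refer to Stein and Shakarchi \cite{SS03}.

\begin{lem}
\label{lem-PL}
Let $g$ be bounded and holomorphic in a sector $|\arg t|<\theta$. If
$|g(t)|\le C\exp(-\varepsilon e^{at})$ for $t>0$, with some $\varepsilon,a>0$,
then $g\equiv0$.
\end{lem}
\begin{proof}
We may assume $\theta<\pi/2$. For $k>0$, the function
$e^{kz}g(1+z^{\theta/\pi})$ is of exponential type in $\re z\ge0$. It is bounded
on the positive real axis, and bounded by $\sup|g|$ on the imaginary axis. By
the Phragm\'en--Lindel\"of principle it is bounded in both quadrants, and then
bounded by $\sup|g|$ in the half-plane. We let $k\to\infty$.
\end{proof}

We can now state the uniqueness result on which the theorem rests.

\begin{lem}
\label{lem-key}
Let $\zeta\in H^2(0,\infty;V)$ vanish on $\omega\times(0,\infty)$ and extend to
a bounded holomorphic $V$-valued function in a sector $|\arg t|<\theta$. If
\begin{equation}
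\label{esti-ineq}
\|A(\partial_t)\zeta(t)\|_{V'}\le Ce^{-\delta t}
\left(\|\zeta(t)\|_V+\|\partial_t\zeta(t)\|_V\right),\quad t>0,
\end{equation}
then $\zeta\equiv0$.
\end{lem}

Before proving the lemma, we derive Theorem \ref{thm-main} from it. The index
$j=1,2$ refers to the solution $(\rho_j,u_j)$. We take $\delta$, $\theta$ and a
large $T_0$ which serve for both solutions in Lemma \ref{lem-sector}, and set
$$
\zeta(t)=\xi_1(\cdot,T_0+t)-\xi_2(\cdot,T_0+t).
$$
Suppose that $\rb_1=\rb_2$, as we will check in each case. Then both solutions
satisfy \eqref{equ-xi} with the same $\Sigma$. By \eqref{equ-Sigma} and
\eqref{esti-xi}, subtraction gives
\begin{equation}
\label{equ-diff}
\begin{aligned}
&\int_\Omega\left(\rb\,\partial_t^2\zeta\cdot\varphi
+\{S(\nabla\partial_t\zeta)+c(\dv\zeta)I+\mathcal R\}:\nabla\varphi\right)dy\\
&\qquad=\int_{\partial\Omega}(\mathbb T_1-\mathbb T_2)n\cdot\varphi\,dS,
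\qquad|\mathcal R|\le Ce^{-\delta t}(|\nabla\zeta|+|\nabla\partial_t\zeta|).
\end{aligned}
\end{equation}
It is then enough to show that $\zeta=0$. Indeed, Lemma \ref{lem-ana} extends
the equality $Y_1=Y_2$ to all $t>0$. This gives $u_1=u_2$, and \eqref{equ-mass}
gives $\rho_1=\rho_2$.

Assume $(a)$. We choose $(x_0,t_0)\in O$, taking a point where the densities
agree if the masses are not known to be equal. For $x$ in a small ball $B_0$
around $x_0$ and $t$ near $t_0$, the particle paths stay in $O$, and so
$X_1(x,t;t_0)=X_2(x,t;t_0)$. By Lemma \ref{lem-ana} this holds for all $t>0$.
Hence $\Phi_1=\Phi_2$ on $B_0$, and $\zeta$ vanishes on $\omega=\Phi_1(B_0)$.
Since $\rb_j=\rho_j(x_0,t_0)/\det\nabla\Phi_j(x_0)$ by \eqref{equ-mass}, we have
$\rb_1=\rb_2$ in either alternative. Now \eqref{equ-diff} yields
\eqref{esti-ineq} with $D=\Omega$, and Lemma \ref{lem-key} applies.

Assume $(b)$. At a boundary point $y$ we have $Y_j(y,t)=y$, so that
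$$
\nabla u_j=(\partial_t\nabla Y_j)(\nabla Y_j)^{-1},\qquad
\rho_j=\rb_j/\det\nabla Y_j\quad\mbox{on $\partial\Omega\times(0,\infty)$.}
$$
By Lemma \ref{lem-ana} these functions are analytic in $t$. Thus
$\mathbb T_1n=\mathbb T_2n$ on $\Gamma\times(0,\infty)$. Letting $t\to\infty$,
we find $P(\rb_1)=P(\rb_2)$, that is, $\rb_1=\rb_2$. We choose a ball $B_0$
centered on $\Gamma$ with $B_0\cap\partial\Omega\subset\Gamma$, and set
$D=\Omega\cup B_0$ and $\omega=B_0\setminus\Ob$. The extension of $\zeta$ by
zero takes its values in $H_0^1(D)$ and vanishes on $\omega$. For
$\varphi\in C_0^\infty(D)^d$ the boundary integral in \eqref{equ-diff} is zero.
Hence \eqref{esti-ineq} holds, and Lemma \ref{lem-key} applies again.

Finally, let $u_1$ vanish on a set of positive measure. Then so does
$\partial_t\xi_1(y,t)=u_1(Y_1(y,t),t)$. By Fubini's theorem and Lemma
\ref{lem-ana}, there is a set $\omega\subset\Omega$ of positive measure such
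that $\xi_1(y,\cdot)$ is constant for $y\in\omega$. The constant is zero by
\eqref{esti-xi}. We take $(\rho_2,u_2)=(\rb_1,0)$ and $D=\Omega$, and conclude
as before.

It remains to prove Lemma \ref{lem-key}.

\begin{proof}[Proof of Lemma \ref{lem-key}]
For $\beta\ge0$ we set
$$
M(\beta)=\|e^{\beta t}\zeta\|_{L^2(0,\infty;V)}
+\|e^{\beta t}\partial_t\zeta\|_{L^2(0,\infty;V)},
$$
so that $M(0)<\infty$. Let $\chi\in C^\infty(\mathbb R)$ equal $0$ for
$t\le1/2$ and $1$ for $t\ge1$, and let $\psi=\chi\zeta$. Then
$$
f=A(\partial_t)\psi=\chi A(\partial_t)\zeta
+\rb(2\chi'\partial_t\zeta+\chi''\zeta)+\chi'L\zeta .
$$
The derivatives of $\chi$ are supported in $[1/2,1]$, so \eqref{esti-ineq}
implies $\|e^{(\beta+\delta)t}f\|_{L^2(\mathbb R;V')}\le CM(\beta)$ with $C$
independent of $\beta$. We apply Lemma \ref{lem-weight} with $h=\delta/4$ and
with $\beta+\delta/2$ in place of $\beta$. This controls the contribution of
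$t\ge1$ to $M(\beta+\delta/2)$, while that of $t\le1$ is at most
$e^{\delta/2}M(\beta)$. Therefore
$$
M(\beta+\delta/2)\le C(1+\beta)M(\beta),\quad\beta\ge0 .
$$
By induction there is $C_1>0$ such that $M(k\delta/2)\le C_1^kk!\,M(0)$ for all
integers $k\ge1$. Consequently
$$
\|\zeta(t)\|_V\le\int_t^\infty\|\partial_t\zeta\|_V\,dt'
\le\delta^{-1/2}e^{-k\delta t/2}M(k\delta/2)
\le C\left(C_1ke^{-\delta t/2}\right)^k .
$$
For large $t$ we take for $k$ the integer part of $e^{\delta t/2}/(eC_1)$, and
obtain
$$
\|\zeta(t)\|_V\le C\exp\Big(-\frac{e^{\delta t/2}}{eC_1}\Big),\quad t>0 .
$$
Lemma \ref{lem-PL}, applied to $\zeta$ composed with any continuous linear
functional on $V$, shows that $\zeta\equiv0$.
\end{proof}

\section{Proofs of Corollary \ref{coro-1d} and Theorem \ref{thm-local}}

\begin{proof}[Proof of Corollary \ref{coro-1d}]
We may take $q=2$. It suffices to know that every strong solution extends to a
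bounded one. This is classical (Kanel' \cite{K68}; Antontsev, Kazhikhov and
Monakhov \cite{AKM90}), and we recall the estimates for our pressure laws. The
problem is locally uniquely solvable for data $(\rho,u)\in H^1\times H_0^1$ with
$\rho>0$, on an interval which depends only on their norms and on $\min\rho$.
So we only need bounds which are uniform for $t\ge t_0>0$.

The function $w=u+\nu\rho^{-2}\partial_x\rho$ satisfies
$\rho(\partial_tw+u\partial_xw)+\partial_xP(\rho)=0$. Hence
$$
\frac d{dt}\int_\Omega\Big(\frac12\rho w^2+Q(\rho)\Big)dx
=-\nu\int_\Omega\frac{P'(\rho)}{\rho^2}(\partial_x\rho)^2dx\le0 .
$$
Since $Q$ is convex, $\int_\Omega Q(\rho)\,dx\ge|\Omega|Q(\rb)$. Together with
\eqref{equ-energy}, this bounds $\int_\Omega\rho^{-3}(\partial_x\rho)^2dx$ and
$\int_{t_0}^t\|\partial_xu\|_{L^2}^2dt'$. By the Cauchy--Schwarz inequality and
the conservation of mass, $\int_\Omega|\partial_x\log\rho|\,dx$ is bounded. As
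$\rho$ takes the value $\rb$, it follows that $\|1/\rho\|_{L^\infty}$ and
$\|\rho\|_{H^1}$ are bounded. Multiplying the momentum equation by
$-\rho^{-1}\partial_x^2u$, we now get
$$
\frac d{dt}\|\partial_xu\|_{L^2}^2+C^{-1}\|\partial_x^2u\|_{L^2}^2
\le C\left(1+\|\partial_xu\|_{L^2}^4\right).
$$
The uniform Gronwall lemma bounds $\|\partial_xu\|_{L^2}$. The last inequality
and the momentum equation then bound $\|u\|_{E(t,t+1)}$. Thus the solution is
global and satisfies \eqref{con-bdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
A one-dimensional solution gives a plane solution in every dimension, so we take
$d=1$. We use the mass coordinate $y$, the specific volume $W=1/\rho$, and
$p(W)=P(1/W)$. With $\sigma=\nu\partial_yu/W-p(W)+p(1)$, the equations become
\begin{equation}
\label{equ-side}
\partial_yu=\partial_tW=\nu^{-1}W(\sigma+p(W)-p(1)),\qquad
\partial_y\sigma=\partial_tu .
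\end{equation}
We choose $W_0\in C^\infty(\mathbb R)$ with $W_0(y)=1$ for $y\le0$ and
$W_0(y)>1$ for $y>0$.

Let $\mathcal B_a$ be the space of bounded holomorphic functions in the disc
$|t|<a$ which are real for real $t$. Let $a_0$ and $|y|$ be small, $a\le a_0$
and $\|\sigma\|_{\mathcal B_a}<1$. Picard iteration solves the ordinary
differential equation for $W$ in \eqref{equ-side}, with $W(0)=W_0(y)$. The
solution $W[y,\sigma]\in\mathcal B_a$ is smooth in $(y,\sigma)$, and it is
bounded and Lipschitz in $\sigma$ uniformly in $a$ and $y$. Substituting it into
\eqref{equ-side}, we obtain an evolution equation for $(u,\sigma)$ in the
variable $y$. Its right-hand side is continuous in $y$ and bounded at
$(u,\sigma)=0$. By Cauchy's inequality it is Lipschitz from the unit ball of
$\mathcal B_a^2$ to $\mathcal B_{a'}^2$ with constant $C/(a-a')$, for $a'<a$.

These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem of Nishida
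\cite{N77}. It gives, for small $|y|$, a unique $C^1$ solution with values in
$\mathcal B_{a_0/2}^2$ such that $u=\sigma=0$ at $y=0$. Differentiating the
equation repeatedly in $y$, we see that the solution is $C^\infty$ in $(y,t)$
near the origin. By uniqueness, $u=\sigma=0$ and $W=1$ for $y\le0$. If $u$
vanished near the origin, then \eqref{equ-side} would give $\sigma=0$ and
$p(W_0(y))=p(1)$ for small $y>0$, which is false.

Finally we set $x=\int_0^yW(y',t)\,dy'$. Then $\partial_tx=u$, and $x$ has the
sign of $y$. In the variables $(x,t)$, the pair $(1/W,u)$ is the required
solution.
\end{proof}

\section{Concluding remarks}

We have shown that a bounded viscous barotropic flow in a closed container is
determined by local data, taken either in the interior or on the wall, although
the equations do not have the local UCP. The observation enters only through
Lemma \ref{lem-weight}, which needs neither an observability inequality nor an
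eigenfunction expansion.

The method relies on following both solutions up to $t=\infty$. For $d\ge2$ it
says nothing about solutions which blow up or violate \eqref{con-bdd}, and we do
not know whether Theorem \ref{thm-main} holds for them. The whole space, where
the decay is only algebraic, is also left open. So is the heat-conducting
system, for which we have no substitute for the identities \eqref{equ-im}.

\begin{thebibliography}{99}

\bibitem{ADN64} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the
boundary for solutions of elliptic partial differential equations satisfying
general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AN63} S. Agmon and L. Nirenberg, Properties of solutions of ordinary
differential equations in Banach space, Comm. Pure Appl. Math. 16 (1963),
121--239.

\bibitem{AG94} C. Amrouche and V. Girault, Decomposition of vector spaces and
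application to the Stokes problem in arbitrary dimension, Czechoslovak Math. J.
44 (1994), 109--140.

\bibitem{A90} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc.
Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{AKM90} S. N. Antontsev, A. V. Kazhikhov and V. N. Monakhov, Boundary
Value Problems in Mechanics of Nonhomogeneous Fluids, North-Holland, 1990.

\bibitem{C15} S. Chowdhury, Approximate controllability for linearized
compressible Navier--Stokes system, J. Math. Anal. Appl. 422 (2015), 1034--1057.

\bibitem{CRR12} S. Chowdhury, M. Ramaswamy and J.-P. Raymond, Controllability
and stabilizability of the linearized compressible Navier--Stokes system in one
dimension, SIAM J. Control Optim. 50 (2012), 2959--2987.

\bibitem{DHP03} R. Denk, M. Hieber and J. Pr\"uss, $\mathcal R$-boundedness,
Fourier multipliers and problems of elliptic and parabolic type, Mem. Amer.
Math. Soc. 166 (2003), no. 788.

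\bibitem{ES13} Y. Enomoto and Y. Shibata, On the $\mathcal R$-sectoriality and
the initial boundary value problem for the viscous compressible fluid flow,
Funkcial. Ekvac. 56 (2013), 441--505.

\bibitem{EGG16} S. Ervedoza, O. Glass and S. Guerrero, Local exact
controllability for the 2 and 3-d compressible Navier--Stokes equations,
arXiv:1512.06516.

\bibitem{FL96} C. Fabre and G. Lebeau, Prolongement unique des solutions de
l'\'equation de Stokes, Comm. Partial Differential Equations 21 (1996),
573--596.

\bibitem{H02} D. Hoff, Dynamics of singularity surfaces for compressible,
viscous flows in two space dimensions, Comm. Pure Appl. Math. 55 (2002),
1365--1407.

\bibitem{HT08} D. Hoff and E. Tsyganov, Time analyticity and backward uniqueness
of weak solutions of the Navier--Stokes equations of multidimensional
compressible flow, J. Differential Equations 245 (2008), 3068--3094.

\bibitem{H90} L. H\"ormander, The Analysis of Linear Partial Differential
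Operators I, 2nd ed., Springer, 1990.

\bibitem{ILY22} O. Y. Imanuvilov, L. Lorenzi and M. Yamamoto, Carleman estimate
for the Navier--Stokes equations and applications, Inverse Problems 38 (2022),
no. 8.

\bibitem{JL13} R. Joly and C. Laurent, Stabilization for the semilinear wave
equation with geometric control condition, Anal. PDE 6 (2013), 1089--1119.

\bibitem{K68} Ya. I. Kanel', On a model system of equations of one-dimensional
gas motion, Differ. Uravn. 4 (1968), 721--734.

\bibitem{KSV} K. Koike, F. Sueur and G. Vergara-Hermosilla, Local exact
Lagrangian controllability for 1D barotropic compressible Navier--Stokes
equations, arXiv:2407.19210.

\bibitem{LL24} C. Laurent and C. Loyola, Global propagation of analyticity and
unique continuation for semilinear waves, arXiv:2407.02866.

\bibitem{LY19} Z. Li and M. Yamamoto, Unique continuation principle for the
one-dimensional time-fractional diffusion equation, Fract. Calc. Appl. Anal. 22
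(2019), 644--657.

\bibitem{M15} D. Maity, Some controllability results for linearized compressible
Navier--Stokes system, ESAIM Control Optim. Calc. Var. 21 (2015), 1002--1028.

\bibitem{M67} K. Masuda, On the analyticity and the unique continuation theorem
for solutions of the Navier--Stokes equation, Proc. Japan Acad. 43 (1967),
827--832.

\bibitem{M21} S. Mitra, Observability and unique continuation of the adjoint of
a linearized simplified compressible fluid-structure model in a 2D channel,
ESAIM Control Optim. Calc. Var. 27 (2021), S18.

\bibitem{N77} T. Nishida, A note on a theorem of Nirenberg, J. Differential
Geom. 12 (1977), 629--633.

\bibitem{PS16} J. Pr\"uss and G. Simonett, Moving Interfaces and Quasilinear
Parabolic Evolution Equations, Birkh\"auser, 2016.

\bibitem{RR07} L. Rosier and P. Rouchon, On the controllability of a wave
equation with structural damping, Int. J. Tomogr. Stat. 5 (2007), 79--84.

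\bibitem{SS87} J.-C. Saut and B. Scheurer, Unique continuation for some
evolution equations, J. Differential Equations 66 (1987), 118--139.

\bibitem{SS03} E. M. Stein and R. Shakarchi, Complex Analysis, Princeton
University Press, 2003.

\bibitem{V83} A. Valli, Periodic and stationary solutions for compressible
Navier--Stokes equations via a stability method, Ann. Scuola Norm. Sup. Pisa Cl.
Sci. (4) 10 (1983), 607--647.

\end{thebibliography}

\end{document}
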